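# Exact lower bounds on the spin splitting of a polarized quasi-two-dimensional exciton gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin splitting of a polarized exciton gas, defined as the difference between the chemical potentials of $+1$ and $-1$ excitons, is strictly positive in the full many-body Coulomb problem at zero temperature. For equal electron and hole masses this holds at every density $n$ and every polarization $P>0$, for wells of any width, with a bound that is independent of the sample size. In the strictly two-dimensional case the splitting exceeds a numerical constant times $\hbar^2nP^3/[m(1+na^2)\ln(2/P)]$, where $m$ is the carrier mass and $a$ the Bohr radius. This excludes both full and partial ferromagnetism. For arbitrary masses we prove a positive splitting at full polarization, again at every density. No expansion in the density and no assumption about the phase of the gas is used.

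---

Circularly polarized light creates unequal populations of $+1$ and $-1$ excitons in a quantum well, and the two species then emit at different energies [1,2]. Viña *et al.* [2] measured this splitting against density and polarization. They described it with a mean-field theory [3] that gives
$$\Delta\simeq 2(I_1-I_2)\,nP ,\tag{1}$$
where $I_1$ and $I_2$ are competing vertex and self-energy corrections. Equation (1) is of first order in the density and treats collisions in the Born approximation, as do Refs. [4]. Later work goes beyond that approximation for two excitons [5], or simulates finite systems [6]. Mean-field theory also allows $I_1-I_2$ to change sign, which would make the gas ferromagnetic [2,7]. A recent bilayer experiment contradicts the Hartree-Fock sign [8]. To our knowledge, the sign of $\Delta$ at general density has not been established for the interacting Hamiltonian, even in a single well.

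In this work we establish it. The closest exact results are the reflection-positivity argument of Lieb [9] and the auxiliary-field inequalities of Lee [10]. Their method gives the non-strict version of our energy inequality, and hence only $\Delta\ge0$, which a ferromagnet also satisfies. Arguments of the Vafa-Witten type concern zero or asymptotically high density [11]. The new element here is a remainder proportional to the area, valid at every density.

We set $\hbar=1$ and absorb the dielectric constant in $e^2$. In a periodic square of area $A=L^2$ we place $N_+$ electrons and $N_+$ holes with the spins of a $+1$ exciton, and $N_-$ of each with the opposite spins. We write $N=N_++N_-$, $n=N/A$ and $P=(N_+-N_-)/N>0$. The Hamiltonian is
$$H=K+U[V],\qquad U[v]=\sum_{i<j}\eta_i\eta_j\,v(x_i-x_j),\qquad V_q=\frac{2\pi e^2}{q}F(q),\tag{2}$$
where $K$ is the kinetic energy, $\eta_j=\pm1$ are the charges, and $v(x)=A^{-1}\sum_{q\ne0}v_qe^{iq\cdot x}$. The form factor is $F(q)=\int_0^\infty e^{-qz}dp(z)$, for any probability distribution $p$. This covers the strictly two-dimensional model of Ref. [2] ($F=1$), any well with the same envelope for electrons and holes, and Rytova-Keldysh screening.

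Let $E(N_+,N_-)$ be the ground-state energy, and define
$$D=2E(N_+,N_-)-E(N_+,N_+)-E(N_-,N_-).$$
Chemical potentials $\mu_\pm$ are values for which the given populations minimize $E-\mu_+N_+-\mu_-N_-$. In the thermodynamic limit they are the slopes of the convex energy density, whose existence we take as standard. Comparison with the populations $(N_+,N_+)$ and $(N_-,N_-)$ gives
$$E(N_+,N_+)\ge E(N_+,N_-)+\mu_-NP,\qquad E(N_-,N_-)\ge E(N_+,N_-)-\mu_+NP .$$
Adding these,
$$\Delta\equiv\mu_+-\mu_-\ \ge\ \frac{D}{NP}.\tag{3}$$
Our two results are bounds on $D$ in a finite box. Below, $c$ and $C$ denote positive constants that may change from line to line.

**(A)** *Let $m_e=m_h=m$ and $a=2/me^2$. There are numerical constants $c,C$ such that, for all $L$, $N_+>N_-\ge0$ and $F$,*
$$D\ \ge\ c\,mV_Q^2\,nP^3N,\qquad Q^2=C\,(n+a^{-2})\,\frac{\ln(2/P)}{P}.\tag{4}$$
*Consequently*
$$\boxed{\ \Delta\ \ge\ c\,F(Q)^2\,\frac{\hbar^2}{m}\,\frac{nP^3}{(1+na^2)\ln(2/P)}\ }\tag{5}$$

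**(B)** *Let the masses be arbitrary, and let $F(2q)/F(q)$ be bounded below, as it is in all the examples above. For every $n>0$ there is a $\Delta_0>0$, independent of $L$, such that $2E(N,0)-E(N,N)\ge N\Delta_0$ for large $L$. Hence $\Delta\ge\Delta_0$ at $P=1$.*

Both proofs need a bound on close pairs of particles. Let $\mathcal N$ be the total number of particles and $m$ the larger mass. Suppose that $u_q=0$ for $q>Q$, and that $1/L\le\Lambda\le Q$. Then, for any two of the four species, equal or not, and any state $\Psi$,
$$\Big|\iint u(x-y)\,\|\psi_b(y)\psi_a(x)\Psi\|^2\Big|\le C\|u\|_1\ln\frac{2Q}{\Lambda}\,\langle mK+\Lambda^2\mathcal N\rangle ,\tag{6}$$
where $\|u\|_1=\int|u|$.

To prove Eq. (6) we split the momenta, in the spirit of Ref. [12]. Shell $0$ is $k\le\Lambda$, and shell $l\ge1$ is $2^{l-1}\Lambda<k\le2^l\Lambda$. Write $\psi_b(y)\psi_a(x)\Psi=\sum_lf_l$, where the larger of the two momenta lies in shell $l$:
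$$f_l=\psi_b^{\le l}(y)\psi_a^{l}(x)\Psi-\psi_a^{<l}(x)\psi_b^{l}(y)\Psi .$$
The anticommutation relations give $\|\psi^{\le l}(x)\|^2\le C4^l\Lambda^2$. Therefore $\iint|u|\,\|f_l\|^2\le C\|u\|_1b_l^2$, where $b_l^2=4^l\Lambda^2\langle\mathcal N_l\rangle$ and $\mathcal N_l$ counts the particles in shell $l$. Moreover $\sum_lb_l^2\le\langle8mK+\Lambda^2\mathcal N\rangle$.

Multiplication by $u$ changes each momentum by at most $Q$. It thus couples $f_l$ to $f_{l'}$ only if $|l-l'|\le1$ or if $l,l'\le l_0=2+\log_2(Q/\Lambda)$. The left side of Eq. (6) is then at most $C\|u\|_1[(\sum_{l\le l_0}b_l)^2+3\sum_lb_l^2]$, and the Cauchy-Schwarz inequality completes the proof.

Equation (6) implies stability of matter [13] in the form that we need. Fix a smooth, radial, nonincreasing function $\theta$, equal to $1$ for $q\le1/2$ and to $0$ for $q\ge1$. Split $V_q$ into $V_q\theta(q/\Lambda)$ and the pieces $V_q[\theta(q/2^j\Lambda)-\theta(q/2^{j-1}\Lambda)]$, $j\ge1$.

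The first part has a nonnegative Fourier transform, so it contributes at least $-Ce^2\Lambda\mathcal N$. The derivatives $q^kF^{(k)}(q)$ are bounded uniformly in $p$, so by scaling the $j$th piece has $L^1$ norm at most $Ce^2/2^j\Lambda$. We sum Eq. (6) over $j$ and choose $\Lambda^2=C_0(n+a^{-2})$ with $C_0$ large. This gives
$$H\ge\tfrac12K-\Lambda^2\mathcal N/m,\qquad E\le\Lambda^2\mathcal N/m .\tag{7}$$
The second inequality holds whenever no species has more than $N$ particles. It follows from a plane-wave determinant, whose direct energy is zero and whose exchange energy is nonpositive.

Both bounds remain true if the sum over $j$ is truncated, and Eq. (6) shows that the energies converge as the truncation is removed. In proving (A) we may therefore keep finitely many Fourier components of $V$, including all those with $q\le Q$.

We now prove (A). The idea is that the screening of a fluctuating potential reveals how many particles are present, so the systems compared in $D$ respond to it differently.

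Let $\rho_q=\sum_j\eta_je^{-iq\cdot x_j}$ and
$$W[v]=\frac1{2A}\sum_qv_q|\rho_q|^2=U[v]+\tfrac12\mathcal N v(x{=}0).$$
Divide the inverse temperature $\beta$ into $M$ steps of length $\tau$. Introduce independent real Gaussian fields $\phi_l(x)$, $l=1,\dots,M$, with covariance $V(x-y)/\tau$. Their normalized components $\phi_{q\omega}$ at the Matsubara frequencies have variance $V_q$. Denoting the Gaussian average by a bar,
$$Z_{+-}\equiv{\rm Tr}\,(e^{-\tau K}e^{-\tau W[V]})^M=\overline{X_+X_-},\qquad X_\pm=\Big|{\rm Tr}_{N_\pm}\prod_le^{-\tau K}e^{i\tau\sum_j\phi_l(x_j)}\Big|^2 .\tag{8}$$
Here ${\rm Tr}_{N_\pm}$ is the trace over $N_\pm$ fermions of one species. The modulus squared appears because electrons and holes of equal mass give complex conjugate traces. In the same way $Z_{++}=\overline{X_+^2}$.

Let $\langle\cdot\rangle_*$ be the average with the nonnegative weight $X_+X_-/Z_{+-}$. For any nonnegative quadratic form $S(\phi)$, the Jensen and Cauchy-Schwarz inequalities give
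$$Z_{+-}^2\,e^{-\langle S\rangle_*}\le\Big(\overline{X_+X_-e^{-S/2}}\Big)^2\le Z_{++}\,\overline{X_-^2e^{-S}} .\tag{9}$$
The choice $S=0$ gives the non-strict inequality $D\ge0$ [9,10]. We take instead
$$S=\frac12\sum_q\sum_{|\omega|\le\Omega}\frac{\kappa_q}{V_q}|\phi_{q\omega}|^2,\qquad \kappa_q=\frac{w_q}{V_q-w_q},\qquad w_q=w_0\,\theta(q/Q),$$
with $w_0\le V_Q/2$. Let $J$ be the number of frequencies retained, so that $J/\beta\to\Omega/\pi$ as $\beta\to\infty$.

The first step is to bound the right side of Eq. (9). The factor $e^{-S}$ lowers the variance of the modes with $|\omega|\le\Omega$ from $V_q$ to $V_q-w_q$. It also produces the normalization factor $\prod_q(1+\kappa_q)^{-J/2}$.

The resulting field is the sum of two independent real fields: one with variance $V_q-w_q$ at all frequencies, and a remainder $\xi$. Averaging $X_-^2$ over the first at fixed $\xi$ gives ${\rm Tr}\prod_l(\mathcal T\,\mathcal U_l)$, where
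$$\mathcal T=e^{-\tau W[V-w]/2}e^{-\tau K}e^{-\tau W[V-w]/2}\ge0$$
and the $\mathcal U_l=\exp[i\tau\sum_j\eta_j\xi_l(x_j)]$ are unitary. By Hölder's inequality for traces, its modulus is at most ${\rm Tr}\,\mathcal T^M\equiv Z'_{--}$. This is the partition function of the populations $(N_-,N_-)$ with interaction $V-w$. Hence
$$\overline{X_-^2e^{-S}}\le Z'_{--}\prod_q(1+\kappa_q)^{-J/2}.\tag{10}$$

The second step is to evaluate $\langle S\rangle_*$. Integrate by parts twice in the Gaussian measure. Each derivative inserts $i$ times a charge density in the trace (8). Since $W$ is bounded and $e^{-\tau K}$ has finite trace, the Trotter limit $M\to\infty$ exists, and it gives
$$\langle|\phi_{q\omega}|^2\rangle_*=V_q-V_q^2\chi(q,\omega),\qquad \chi(q,\omega)=\frac1A\int_0^\beta dt\,e^{i\omega t}\langle\rho_q(t)\rho_{-q}\rangle\ge0 .\tag{11}$$
Here $\chi$ is the exact charge response for the populations $(N_+,N_-)$.

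It satisfies $\sum_\omega\chi=\beta\langle|\rho_q|^2\rangle/A$. Its spectral representation and the $f$-sum rule, $[\rho_{-q},[H,\rho_q]]=2Nq^2/m$, give $\chi\le2Nq^2/(mA\omega^2)$. Thus
$$\lim_{\beta\to\infty}\frac1\beta\sum_{|\omega|\le\Omega}\chi\ \ge\ \frac1A\Big[\langle|\rho_q|^2\rangle-\frac{2Nq^2}{\pi m\Omega}\Big].\tag{12}$$

The third step combines these estimates. Equations (9)–(11) give
$$\ln\frac{Z_{++}Z'_{--}}{Z_{+-}^2}\ \ge\ \frac12\sum_q\kappa_qV_q\sum_{|\omega|\le\Omega}\chi-\frac J2\sum_q[\kappa_q-\ln(1+\kappa_q)] .$$
We use $\kappa_qV_q\ge w_q$, $\kappa-\ln(1+\kappa)\le\kappa^2/2$ and $\kappa_q\le2w_q/V_Q$. We then divide by $\beta$, let $\beta\to\infty$, and apply Eq. (12).

Write $\zeta=w(x{=}0)$, which satisfies $\zeta\ge c\,w_0Q^2$. The self-energies $V(x{=}0)$ cancel. Those of $w$ do not: the left side contains $2N_-\zeta$, while $\langle W[w]\rangle=N\zeta+\langle U[w]\rangle$ appears on the right. Since $N-2N_-=NP$, we obtain
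$$D\ \ge\ N\zeta\Big[P-\frac{Q^2}{\pi m\Omega}-\frac{\Omega w_0}{\pi nV_Q^2}\Big]+\langle U[w]\rangle+E'(N_-,N_-)-E(N_-,N_-),\tag{13}$$
where $E'$ is the ground-state energy of $H-U[w]$.

The terms outside the bracket involve only close pairs. We have $\|w\|_1\le Cw_0$, so Eqs. (6) and (7) give
$$\pm U[w]\le\delta\,(2H+3\Lambda^2\mathcal N/m),\qquad\delta=Cmw_0\ln(2Q/\Lambda).$$
If $\delta\le1/2$, both $\langle U[w]\rangle$ and $E'-E$ are at least $-5\delta\Lambda^2\mathcal N/m$, with $\mathcal N\le2N$. Their sum is therefore at least $-CN\zeta(\Lambda/Q)^2\ln(2Q/\Lambda)$.

We now choose
$$Q^2=C_1\Lambda^2\,\frac{\ln(2/P)}{P},\qquad\Omega=\frac{4Q^2}{\pi mP},\qquad w_0=\frac{\pi^2mnP^2V_Q^2}{16Q^2}.$$
Each negative term in the bracket of Eq. (13) then equals $P/4$. For a large enough numerical constant $C_1$, the close-pair terms cost at most $N\zeta P/4$. The conditions $w_0\le V_Q/2$ and $\delta\le1/2$ also hold, because $mV_Q\le C\Lambda/Q$ and $n\le\Lambda^2$. What remains is
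$$D\ge\tfrac14N\zeta P\ge c\,NPw_0Q^2 ,$$
which is Eq. (4). Equation (5) follows from Eq. (3). This proves (A).

At full polarization the same argument gives a bound with no undetermined constant. There $X_-=1$, and $\kappa$ may be chosen separately for each $(q,\omega)$. The best choice is $1+\kappa=\varepsilon$, where $\varepsilon=1/(1-V_q\chi)$ is the exact dielectric function of the polarized gas at imaginary frequency. Equations (3), (9) and (11) then give
$$\Delta\ \ge\ \frac1{2N}\sum_{q\ne0}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\Big[\ln\varepsilon(q,i\omega)-1+\frac1{\varepsilon(q,i\omega)}\Big].\tag{14}$$
The integrand is positive wherever the gas screens at all.

We turn to (B), where the weight in Eq. (8) is no longer positive. We superpose two copies of the polarized gas with opposite spins and show that they gain an extensive van der Waals energy. The mechanism is the one that Lieb and Thirring established for two molecules [14], and unitary pair correlations were used for dilute Fermi gases in Ref. [15]. Lengths are now in units of $a$. Constants may depend on $n$, $F$ and the masses, but not on $L$.

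Let $\Gamma$ be the normalized projector on the ground states of $(N,0)$. It is real and translation invariant. The state $\Gamma\otimes\Gamma$ has populations $(N,N)$ and energy $2E(N,0)$, because the mean interaction between the copies vanishes.

By Eq. (7), its kinetic energy is at most $CA$. The periodized function $v^s(r)={\rm erfc}(r)/r$ has Fourier transform $2\pi\,{\rm erf}(q/2)/q$. Applying Eq. (6) to its momentum shells gives, in both $\Gamma$ and $\Gamma\otimes\Gamma$,
$$\Big\langle\sum_{i\ne j}v^s(x_i-x_j)\Big\rangle\le CA .\tag{15}$$

Let $\gamma$ be the one-electron density matrix of $\Gamma$, with occupations $0\le n_k\le1$. At least half of the electrons have momenta below some $k_0$ independent of $L$. Choose a smooth, even, normalized orbital $u\ge0$ supported in $|x|<1/k_0$. Then $\langle u,\gamma u\rangle\ge c$.

Let $v\propto u\sin(Qx_1)$ be normalized, with $Q$ a large wave number that we choose afresh. It is orthogonal to $u$, and the kinetic energy bound gives $\langle v,\gamma v\rangle\le C/Q^2$.

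Place translates of $u$ and $v$ in at least $cA$ disjoint cells $b$ of a fixed square grid, and define
$$G=\sum_b(B_{b+}B_{b-}-{\rm h.c.}),\qquad B_{b\pm}=a_\pm^\dagger(v_b)\,a_\pm(u_b),$$
where $a_\pm$ annihilate electrons of the two copies. The trial energy $f(t)=\langle e^{-tG}He^{tG}\rangle$ is an upper bound on $E(N,N)$, and $f(0)=2E(N,0)$.

We first show that $f'(0)\ge cA$. Only the interaction between the copies contributes, since each copy is in an eigenstate of its own Hamiltonian. For one cell and one copy, define the real functions
$$r(x)=\langle B\rho(x)\rangle,\qquad g(x)=\langle[\rho(x),B]\rangle=u\,\gamma v-v\,\gamma u ,$$
and write $(g,r)=\iint g(x)V(x-y)r(y)$. Each cell contributes to $f'(0)$ the amount
$$2[(g+r,g+r)-(r,r)]=2(g,g)+4(g,r).\tag{16}$$

The function $g$ is supported in the cell and has zero integral. Because $n_k\le1$, its Fourier transform and the gradient of that transform decay faster than any power of $d(q)$, the distance from $q$ to $\pm(Q,0)$. This decay is uniform in $L$ and $Q$.

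We also have $\|u\,\gamma v\|_2\le C/Q$, while $\int v\,\gamma u\,\sin(Qx_1)\to\langle u,\gamma u\rangle/\sqrt2$ as $Q\to\infty$. So $\|g\|_2\ge c$ for large $Q$. With the assumption on $F$, these facts give
$$(g,g)\ge cV_Q,\qquad V_q|g_q|\le CV_Q\,[1+d(q)]^{-2}.$$

For the other term in Eq. (16), the Cauchy-Schwarz inequality and translation invariance give
$$(g,r)^2\le\langle BB^\dagger\rangle\,\frac1{A^2}\sum_qV_q^2|g_q|^2\langle|\rho_q|^2\rangle ,\qquad\langle BB^\dagger\rangle\le\langle v,\gamma v\rangle .$$
The sum of $A^{-2}\langle|\rho_q|^2\rangle$ over any unit disk in $q$ is at most $C$. To see this, bound the indicator of the disk by the squared Fourier transform of a modulated bump function, return to real space, and use Eq. (15). Hence $|(g,r)|\le CV_Q/Q$. We fix $Q$ so large that the expression (16) is at least $(g,g)$. Then $f'(0)\ge cA$.

It remains to show that
$$|f(t)-f(0)-tf'(0)|\le Ct^2A\qquad(|t|\le1).\tag{17}$$
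The terms of $G$ commute, and each involves only four modes. Therefore
$$e^{-tG}\psi(x)e^{tG}=\psi(x)+t\psi_1(x)+t^2\psi_2(x,t).$$
In each cell, $\psi_1$ and $\psi_2$ are combinations of $u_b(x)$ and $v_b(x)$ with bounded operator coefficients. They are bounded, as are their gradients and their anticommutators with $\psi(y)$. Inserting this expansion in $\int\psi^\dagger(-\nabla^2)\psi$ bounds the kinetic remainder by $Ct^2(A+\langle K\rangle)$.

For the interaction, we split at $s=1$ the representation
$$V(r)=\frac{2e^2}{\sqrt\pi}\int dp(z)\int_0^\infty ds\,e^{-s^2(r^2+z^2)} .$$
Additive constants in $V$ do not affect $f(t)-f(0)$. The part with $s>1$ lies between $0$ and $e^2v^s$. Insert the expansion in $\|\psi(y)\psi(x)\Gamma^{1/2}\otimes\Gamma^{1/2}\|_2^2$ and anticommute each bounded factor to the left. By Eq. (15), the remainder is at most $Ct^2A$.

The part with $s<1$ is smooth, and its $k$th derivatives decay as $r^{-k-1}$. Up to a self-energy, it is a nonnegative quadratic form in the charge density. Its expectation is at most $CA$, by Eqs. (7) and (15).

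The transformed density is $\rho+t\rho_1+t^2\rho_2(t)$. Each $\rho_i$ is a sum over cells of operators which, integrated against a smooth function, are bounded by a constant times the oscillation of that function in the cell. This is because $G$ conserves the charge of each cell. Two such terms a distance $R$ apart interact as dipoles, with norm at most $C(1+R)^{-3}$, which is summable in two dimensions. The quadratic form of each $\rho_i$ is therefore at most $CA$, and the Cauchy-Schwarz inequality bounds the cross terms.

This proves Eq. (17). Taking $t$ small and negative gives $E(N,N)\le2E(N,0)-cA$, which is (B).

Finally, we consider the spontaneous polarization proposed in Ref. [2]. Convexity of the energy density $\mathcal E$ gives
$$\mathcal E(n_+,n_-)\ge\mathcal E(n/2,n/2)+\lim\frac{D}{2A}.$$
By (B), the ground state is never a saturated exciton ferromagnet, whatever the masses. By (A), for equal masses every nonzero $P$ costs an extensive energy.

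For equal masses this extends to different electron and hole polarizations. The Cauchy-Schwarz inequality, applied to the electron and hole traces in Eq. (8), bounds the energy of such a state below by the mean of the two sectors in which both carriers have one or the other polarization. No change of density, well width or dielectric environment within the model (2) can then produce a ferromagnet or reverse the splitting.

These results have four limitations.

i) The constant in Eq. (5) is small and has not been optimized, so the bound is not a fit to the measured splittings. We obtain $P^3/\ln(2/P)$ and do not prove the linear law of Eq. (1).

ii) For $P<1$ the masses must be equal or close to it. If $1/m_{e,h}=(1\pm\sigma)/m$ with $|\sigma|\le1/4$, Eq. (7) shows that $D$ changes by at most $C|\sigma|\Lambda^2N/m$. Equation (4) thus survives for small $|\sigma|$ at given $n$ and $P$. For the masses of GaAs we prove only the case $P=1$.

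iii) $\Delta$ is a difference of ground-state chemical potentials at conserved populations. Line shapes, valence-band mixing and spin relaxation are not treated.

iv) Electrons and holes in separate layers, as in Refs. [7,8], lie outside Eq. (2).

In summary, the sign of the spin splitting found to first order in the density in Refs. [2,3] is an exact property of the electron-hole gas in a single well. It holds at all densities and polarizations for equal masses, and at all densities and full polarization for any masses. In both cases the lower bound persists in the thermodynamic limit.

---

[1] T. C. Damen, L. Viña, J. E. Cunningham, J. Shah, and L. J. Sham, Phys. Rev. Lett. **67**, 3432 (1991).

[2] L. Viña, L. Muñoz, E. Pérez, J. Fernández-Rossier, C. Tejedor, and K. Ploog, Phys. Rev. B **54**, R8317 (1996).

[3] J. Fernández-Rossier, C. Tejedor, L. Muñoz, and L. Viña, Phys. Rev. B **54**, 11582 (1996).

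[4] C. Ciuti, V. Savona, C. Piermarocchi, A. Quattropani, and P. Schwendimann, Phys. Rev. B **58**, 7926 (1998); F. Tassone and Y. Yamamoto, Phys. Rev. B **59**, 10830 (1999).

[5] J. Shumway and D. M. Ceperley, Phys. Rev. B **63**, 165209 (2001); C. Schindler and R. Zimmermann, Phys. Rev. B **78**, 045313 (2008); Y. Nakano, M. M. Parish, and J. Levinsen, arXiv:2607.19634.

[6] R. Maezono, P. López Ríos, T. Ogawa, and R. J. Needs, Phys. Rev. Lett. **110**, 216407 (2013).

[7] J. Fernández-Rossier and C. Tejedor, Phys. Rev. Lett. **78**, 4809 (1997); F.-C. Wu, F. Xue, and A. H. MacDonald, Phys. Rev. B **92**, 165121 (2015).

[8] R. Qi *et al.*, arXiv:2603.15443.

[9] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] D. Lee, Phys. Rev. Lett. **98**, 182501 (2007); arXiv:nucl-th/0407101.

[11] C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984); D. K. Hong and S. D. H. Hsu, arXiv:hep-ph/0304156.

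[12] M. Rumin, Duke Math. J. **160**, 567 (2011).

[13] F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967); E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[14] E. H. Lieb and W. E. Thirring, Phys. Rev. A **34**, 40 (1986).

[15] M. Falconi, E. L. Giacomelli, C. Hainzl, and M. Porta, Ann. Henri Poincaré **22**, 2283 (2021).
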